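\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}

\title[The weak compactness characterization]{The Weak Compactness Characterization of Hilbert $C^\ast$-Modules with Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
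We show that a Hilbert module over an arbitrary $C^\ast$-algebra $A$ has a standard frame if and only if it is generated by a set that is compact in the $A$-valued weak topology. This determines the exact scope of Kasparov's stabilization theorem. For separable $A$, a module has a frame if and only if its underlying Banach space is weakly compactly generated, or merely has a Markushevich basis. We classify these modules in terms of countably generated ones, and obtain nonseparable Brown--Green--Rieffel and Dixmier--Douady theorems.
\end{abstract}

\maketitle

\section{Introduction}

Kasparov's stabilization theorem \cite{Kasparov} realizes a countably generated Hilbert $C^\ast$-module as an orthogonal summand of a free one, and so provides it with a standard Parseval frame. Frank and Larson \cite[Problem~8.1]{FL} raised the question of what survives without countable generation. Li \cite{Li} found a module with no frame, and Amini, Asadi, Elliott, and Khosravi \cite{AAEK} asked which coefficient algebras allow such modules. Asadi and Hassanpour-Yakhdani \cite[Theorem~3.5]{AH} recently proved that all do, except the algebras of compact operators. Outside this one class, frame existence therefore depends on the module, and the problem is to recognize the modules that have frames. For standard frames, this is the same as recognizing the modules for which stabilization holds. These are also the modules on which Choi \cite{Choi} constructs a Kasparov product for nonseparable algebras.

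We solve this problem for standard frames over every $C^\ast$-algebra $A$. A Hilbert $A$-module $E$ has a standard frame exactly when it is generated by a set that is compact for the seminorms $y\mapsto\|\ip xy\|$, $x\in E$ (Theorem~\ref{thm:general}). If $A$ is separable, the answer involves neither the inner product nor the action of $A$. For modules of any size, Theorem~\ref{thm:main} gives
\[
\begin{aligned}
 E\text{ admits a frame}
 &\quad\Longleftrightarrow\quad \text{the Banach space $E$ is weakly compactly generated}\\
 &\quad\Longleftrightarrow\quad \text{the Banach space $E$ has a Markushevich basis}.
\end{aligned}
\]
In particular, frames then pass to closed submodules. Such modules are classified by a dimension function and one countably generated quotient (Theorem~\ref{thm:classification}). It follows that a $C^\ast$-algebra Morita equivalent to a separable one is stably isomorphic to it, over some Hilbert space, if and only if it is weakly compactly generated.

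Two further theorems delimit these results. Theorem~\ref{thm:ultraweak} identifies the algebras over which a frame with ultraweak summation can always be replaced by a standard one. They include all algebras with a faithful state; over the remaining algebras, our criterion describes standard frames only. Theorem~\ref{thm:reflection} concerns the cardinal $\aleph_1$, which by \cite{AH} suffices to test whether all modules have frames. Over separable algebras not of compact-operator type, it suffices to test an individual module under Martin's Maximum, but not in the constructible universe. No other result uses an axiom beyond ZFC.

The proofs connect modules to Banach spaces through states. Each bounded functional on $E$ is represented by a vector in the Hilbert space that some state of $A$ associates with $E$. For separable $A$, the dual ball is thus a union of Hilbert balls parametrized by a compact metrizable space. This forces every Markushevich basis of $E$ to split into countable blocks that are orthogonal for the $A$-valued inner product. From Banach space theory we use the theorem of Amir and Lindenstrauss \cite{AL} and the method of Vanderwerff, Whitfield, and Zizler \cite{VWZ} for showing that a Markushevich basis countably supports the dual.

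The closest earlier result is the Kaplansky-type decomposition of a module with a standard frame into countably generated summands \cite[Corollary~4.3]{Choi}; see also \cite[Section~2]{FT}. We recall it in Proposition~\ref{prop:criterion}. Fufaev gave a module having a frame but no standard frame \cite{Fufaev2022}, and obstructions to frames in an algebra viewed as a module over itself \cite{Fufaev2022,Fufaev2025}. The classification is an analogue of Bass's theorem on big projective modules \cite{Bass} and relies on \cite{CRS,HR}. The last section adapts methods developed for almost free modules \cite{EM,Hodges,Shelah}; a related Banach space example appears in \cite{MP}.

\section{Preliminaries and the orthogonality criterion}

We work with right Hilbert modules over a $C^\ast$-algebra $A$ and follow the conventions of \cite{Lance}. Submodules and ideals are closed, direct sums are orthogonal, \emph{complemented} means orthogonally complemented, and $\cong$ between modules means unitary equivalence. The sum of copies of $E$ indexed by $I$ is $\ell^2(I,E)$, and $\gen(E)$ is the least size of a set generating $E$ as a closed submodule. We write $\widetilde A$ for the minimal unitization, $Q(A)$ for the weak$^*$ compact set of positive functionals of norm at most one, and $E^*$ for the Banach space dual of $E$. An algebra is \emph{of compact-operator type} if it embeds in $\K(H)$ for some Hilbert space $H$.

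\begin{definition}
A \emph{frame} for $E$ with bounds $0<C\le D<\infty$ is a family $(u_i)_{i\in I}$ in $E$ such that
\[
 C\ip xx\le\sum_{i\in I}\ip{x}{u_i}\ip{u_i}{x}\le D\ip xx\qquad(x\in E),
\]
the sum being the ultraweak limit in $A^{**}$ of its finite partial sums. It is \emph{standard} when all these sums converge in norm, and \emph{Parseval} when $C=D=1$. A module is \emph{frameless} if it has no frame, standard or not.
\end{definition}

For $\varphi\in Q(A)$, put $p_\varphi(x)=\varphi(\ip xx)^{1/2}$. Let $E_\varphi$ be the Hilbert space obtained by separating and completing $E$ for the form $(x|y)=\varphi(\ip xy)$. We use the same letter for an element of $E$ and its image in $E_\varphi$. For $u\in E$, the map $x\mapsto\ip ux$ induces a bounded operator $c_u:E_\varphi\to A_\varphi$, determined by
\begin{equation}\label{eq:coefficient}
 (a|c_u\xi)=(ua|\xi)\qquad(a\in A,\ \xi\in E_\varphi).
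\end{equation}
Normal states determine the order of $A^{**}$, and $E$ is dense in $E_\varphi$. Hence, as in \cite[Proposition~3.1]{Li}, a family $(u_i)$ is a frame with bounds $C,D$ if and only if
\begin{equation}\label{eq:local}
 C\|\xi\|^2\le\sum_i\|c_{u_i}\xi\|^2\le D\|\xi\|^2\qquad(\varphi\in Q(A),\ \xi\in E_\varphi).
\end{equation}

The spaces $E_\varphi$ account for all of $E^*$.
\begin{lemma}\label{lem:functional}
If $f\in E^*$ and $\|f\|\le1$, then $|f|\le p_\varphi$ for some $\varphi\in Q(A)$. Consequently $f=(\xi|\cdot)$ for some $\xi\in E_\varphi$, and $f$ is a norm limit of functionals $\varphi(\ip x\cdot)$ with $x\in E$.
\end{lemma}
\begin{proof}
Extend $f$, with the same norm, to the linking algebra of $E$. The extension has the form $z\mapsto(\zeta|\pi(z)\eta)$ for a representation $\pi$ and vectors $\zeta,\eta$ of norm at most one. Set $\varphi(a)=(\eta|\pi(a)\eta)$ for $a\in A$. Then $|f(x)|\le\|\pi(x)\eta\|=p_\varphi(x)$. The remaining assertions follow from the Riesz theorem and the inequality $p_\varphi\le\|\cdot\|$.
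\end{proof}

\begin{lemma}\label{lem:frames}
Every frame for $E$ generates $E$. If $[\cdot,\cdot]$ is another $A$-valued inner product on $E$ and $C\ip xx\le[x,x]\le D\ip xx$ for all $x$, where $C>0$, then a Parseval frame for $\ip\cdot\cdot$ is a frame for $[\cdot,\cdot]$ with bounds $C,D$.
\end{lemma}
\begin{proof}
Suppose that $f=(\xi|\cdot)$, with $\xi\in E_\varphi$, vanishes on the submodule generated by a frame $(u_i)$. By \eqref{eq:coefficient}, $c_{u_i}\xi=0$ for all $i$, so $\xi=0$ by \eqref{eq:local}. Lemma~\ref{lem:functional} and the Hahn--Banach theorem give the first assertion.

For the second, write $\varphi([x,y])=(x|Ty)$ with $C\le T\le D$ on $E_\varphi$. By \eqref{eq:coefficient}, the new coefficient operators are $c_{u_i}T$. The sum $\sum_i\|c_{u_i}T\xi\|^2=\|T\xi\|^2$ lies between $C(\xi|T\xi)$ and $D(\xi|T\xi)$, which is \eqref{eq:local} for $[\cdot,\cdot]$.
\end{proof}

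The next criterion is essentially known \cite{Choi,FL,FT,Li}; we include the short proof.
\begin{proposition}\label{prop:criterion}
For a Hilbert $A$-module $E$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ has a standard frame.
\item[(b)] $E$ has a generating set in which each element is orthogonal to all but countably many of the others.
\item[(c)] $E$ is a direct sum of countably generated submodules.
\item[(d)] $E\oplus\ell^2(I,\widetilde A)\cong\ell^2(I,\widetilde A)$ for some set $I$.
\item[(e)] $E$ has a standard Parseval frame.
\end{enumerate}
These conditions pass to direct sums and to complemented submodules.
\end{proposition}
\begin{proof}
A standard frame generates $E$ by Lemma~\ref{lem:frames}, and the norm convergent sum $\sum_i\ip{u_j}{u_i}\ip{u_i}{u_j}$ has only countably many nonzero terms. Thus (a) implies (b). Given (b), join two generators when they are not orthogonal. The components of this graph are countable and generate mutually orthogonal submodules with dense sum, which gives (c). Kasparov's theorem, applied to each summand, gives (d). Projecting the canonical basis of $\ell^2(I,\widetilde A)$ onto $E$ gives (e), and (e) implies (a). Finally, (c) passes to direct sums, and a standard Parseval frame can be projected onto a complemented submodule.
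\end{proof}

An increasing well-ordered chain of submodules is \emph{continuous} if each limit term is the closure of the union of its predecessors. For a regular uncountable cardinal $\kappa$, a \emph{$\kappa$-filtration} of $E$ is a continuous chain $(F_\xi)_{\xi<\kappa}$ with dense union and $\gen(F_\xi)<\kappa$. A \emph{club} is a closed unbounded set.

\begin{lemma}\label{lem:filtration}
\leavevmode
\begin{enumerate}
\item[(a)] If $E$ has a standard frame and $(F_\xi)$ is a $\kappa$-filtration of $E$, then $F_\xi$ is complemented for all $\xi$ in a club.
\item[(b)] Suppose that a continuous chain has dense union in $E$, and that each term has a standard frame and is complemented in the next. Then $E$ has a standard frame.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $E=\bigoplus_jE_j$ with each $E_j$ countably generated. Since $\kappa$ has uncountable cofinality, each $E_j$ lies in some $F_\xi$. Each $F_\xi$ lies in a sum of fewer than $\kappa$ of the $E_j$, and by regularity this sum lies in some $F_{\xi'}$. If a limit ordinal $\eta$ is closed under $\xi\mapsto\xi'$, then $F_\eta$ is the sum of a subfamily of $(E_j)$. Such $\eta$ form a club.

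For (b), denote the chain by $(F_\xi)$. Transfinite induction gives $E=F_0\oplus\bigoplus_\xi(F_{\xi+1}\ominus F_\xi)$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Frames with ultraweak summation}

Call $A$ \emph{locally $\sigma$-finite} if every family of nonzero positive elements whose finite sums are dominated by a single element of $A$ is countable. This holds whenever $A$ has a faithful state, and hence whenever $A$ acts faithfully on a separable Hilbert space. A von Neumann algebra has this property exactly when it is $\sigma$-finite. The Calkin algebra does not have it.

This condition decides whether the two notions of frame single out the same modules. For earlier counterexamples involving perturbations in the absence of $\sigma$-unitality, see \cite{Brown}.

\begin{theorem}\label{thm:ultraweak}
For any $C^\ast$-algebra $A$, the following are equivalent:
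\begin{enumerate}
\item[(i)] $A$ is locally $\sigma$-finite.
\item[(ii)] Every Hilbert $A$-module with a frame has a standard frame.
\item[(iii)] If two Hilbert $A$-modules are isomorphic as Banach $A$-modules and one has a standard frame, then so does the other.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $(u_i)$ be a frame with upper bound $D$. For fixed $j$, the finite sums of the elements $\ip{u_j}{u_i}\ip{u_i}{u_j}$ are dominated by $D\ip{u_j}{u_j}$. Only countably many of these elements are therefore nonzero. Lemma~\ref{lem:frames} and Proposition~\ref{prop:criterion}(b) give (ii).

A bounded module map $T$ satisfies $\ip{Tx}{Tx}\le\|T\|^2\ip xx$ \cite[Theorem~2.8]{Paschke}. By Lemma~\ref{lem:frames}, a Banach module isomorphism thus carries a Parseval frame to a frame. Hence (ii) implies (iii).

Suppose that (i) fails. After scaling and passing to a subfamily, we have a positive contraction $a$, a number $0<\delta<1/2$, and positive elements $a_{n\alpha}$ ($n\in\N$, $\alpha<\omega_1$) of norm greater than $2\delta$ whose finite sums are dominated by $a$. Choose a positive contraction $e\in C^\ast(a)$ with $\|(1-e)a(1-e)\|\le\delta^2$. Since $a_{n\alpha}^2\le a$, we have $\|a_{n\alpha}(1-e)\|\le\delta$, and so
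\[
 \|a_{n\alpha}e\|>\delta .
\]
The singly generated module $R=\overline{aA}$ contains $e$ and all the $a_{n\alpha}$. The module $F=\ell^2(\N,R)\oplus\ell^2(\omega_1,R)$ has a standard frame.

For finitely supported $z\in\ell^2(\N,R)$ and $w\in\ell^2(\omega_1,R)$, put $q(z,w)=\sum_{n,\alpha}z_n^*a_{n\alpha}w_\alpha$. This is the inner product of the families $(a_{n\alpha}^{1/2}z_n)$ and $(a_{n\alpha}^{1/2}w_\alpha)$, indexed by the product of the two supports. Their inner squares are dominated by $\ip zz$ and $\ip ww$, so
\[
 \|q(z,w)\|\le\|z\|\,\|w\|,\qquad
 \pm\bigl(q(z,w)+q(z,w)^*\bigr)\le\ip zz+\ip ww .
\]
Extend $q$ by continuity, fix $0<\varepsilon<\delta/2$, and let $E$ be $F$ with the inner product
\[
 [(z,w),(z',w')]=\ip z{z'}+\ip w{w'}+\varepsilon q(z,w')+\varepsilon q(z',w)^* .
\]
Then $(1-\varepsilon)\ip vv\le[v,v]\le(1+\varepsilon)\ip vv$, so $E$ and $F$ are isomorphic as Banach modules.

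Assume that $E$ has a standard frame. By Lemma~\ref{lem:filtration}(a), $E_\alpha=\ell^2(\N,R)\oplus\ell^2(\alpha,R)$ is complemented in $E$ for some $\alpha<\omega_1$. Let $w^0$ have the single nonzero coordinate $e$ at $\alpha$, and let $(z,w)$ be the projection of $(0,w^0)$ onto $E_\alpha$. In the original norms, $\|z\|\le(1-\varepsilon)^{-1/2}\le2$. The difference $(0,w^0)-(z,w)$ is orthogonal to $(0,w)$ and to every $(z',0)$, which means that
\[
 \ip ww+\varepsilon q(z,w)^*=0,\qquad
 \varepsilon q(z',w^0)=\ip{z'}z+\varepsilon q(z',w).
\]
The first identity gives $\|w\|\le\varepsilon\|z\|\le2\varepsilon$. In the second, let $z'$ have the single nonzero coordinate $a_{n\alpha}e/\|a_{n\alpha}e\|$ at $n$. We obtain $\varepsilon\delta\le\|z_n\|+2\varepsilon^2$. Since $\|z_n\|\to0$, this contradicts $\varepsilon<\delta/2$. Thus (iii) fails.
\end{proof}

\section{The weak compactness characterization}

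A Banach space is \emph{weakly compactly generated} (WCG) if it is the closed linear span of a weakly compact set. This property passes to closures of continuous linear images and to closed spans of countably many WCG subspaces. A \emph{Markushevich basis} is a biorthogonal system $(x_\gamma,g_\gamma)$ in which the vectors have dense span and the functionals separate points. We take these notions over the reals. Being WCG does not depend on the scalars, and a complex Markushevich basis yields a real one. A set $\Gamma$ \emph{countably supports the dual} if each bounded functional vanishes at all but countably many points of $\Gamma$.

We use the following form of the Amir--Lindenstrauss theorem; see \cite{AL} and \cite[Chapters~5 and~6]{HMVZ}.
\begin{proposition}\label{prop:AL}
Every closed subspace of a WCG space has a Markushevich basis whose vectors countably support the dual.
\end{proposition}

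Countable supports are turned into orthogonality as follows.
\begin{lemma}\label{lem:support}
Suppose that $\Gamma$ generates the Hilbert $A$-module $E$ and countably supports $E^*$. If $\ip x\Gamma$ is norm separable for each $x\in\Gamma$, then $E$ has a standard frame.
\end{lemma}
\begin{proof}
Fix $x\in\Gamma$, and choose a sequence $(g_n)$ in $A^*$ separating the points of the closed span of $\ip x\Gamma$. Each functional $g_n(\ip x\cdot)$ is nonzero at only countably many points of $\Gamma$. Hence $\ip xy=0$ for all but countably many $y\in\Gamma$, and Proposition~\ref{prop:criterion}(b) holds.
\end{proof}

The \emph{$A$-weak topology} on $E$ is defined by the seminorms $y\mapsto\|\ip xy\|$, $x\in E$. A module is countably generated exactly when it is generated by a norm compact set. Replacing the norm topology by the $A$-weak one makes the hypothesis of Kasparov's theorem necessary as well as sufficient.

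\begin{theorem}\label{thm:general}
For a Hilbert module $E$ over any $C^\ast$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ has a standard frame.
\item[(ii)] $E$ is generated by an $A$-weakly compact set.
\item[(iii)] $E$ is generated by a weakly compact set $K$ such that $\ip xK$ is norm separable for each $x\in K$.
\end{enumerate}
If $A$ acts faithfully on a separable Hilbert space, then $E$ has a frame if and only if it is generated, as a module, by a weakly compact set.
\end{theorem}
\begin{proof}
Let $(u_i)$ be a standard frame. Given $x\in E$ and $\varepsilon>0$, we have $\|\ip x{u_i}\|<\varepsilon$ for all but finitely many $i$. Thus $\{u_i:i\in I\}\cup\{0\}$ is $A$-weakly compact. It generates $E$, so (i) implies (ii).

Let $K$ be $A$-weakly compact. Each set $\ip xK$ is norm compact, hence separable and bounded. The uniform boundedness principle, applied to the maps $\ip y\cdot$ with $y\in K$, shows that $K$ is bounded. By Lemma~\ref{lem:functional}, each $f\in E^*$ is then a uniform limit on $K$ of $A$-weakly continuous functions. Hence $K$ is weakly compact, and (ii) implies (iii).

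Assume (iii), and let $Y$ be the closed linear span of $K$. Each $x\in Y$ lies in the closed span of a sequence $(x_n)$ in $K$. Therefore $\ip xY$ lies in the closed span of $\bigcup_n\ip{x_n}K$ and is separable. By Proposition~\ref{prop:AL}, $Y$ has a linearly dense subset $\Gamma$ that countably supports $Y^*$, and hence $E^*$. This set generates $E$, so Lemma~\ref{lem:support} gives (i).

Finally, let $A$ act faithfully on a separable Hilbert space. Countably many functionals separate the points of $A$, so its weakly compact subsets are weakly metrizable. They are thus weakly separable, and norm separable by Mazur's theorem. The separability requirement in (iii) is therefore automatic, and Theorem~\ref{thm:ultraweak} completes the proof.
\end{proof}

Over a separable algebra, compactness can be dropped from the hypothesis. The reason is the following property of all Hilbert modules, including the frameless ones.

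\begin{lemma}\label{lem:dual}
Let $A$ be separable and let $E$ be a Hilbert $A$-module. If a real-linear subspace $W\subseteq E^*$ contains all weak$^*$ cluster points of its bounded sequences, then $W$ is weak$^*$ closed.
\end{lemma}
\begin{proof}
By the Krein--\v Smulian theorem, it suffices to show that $W$ contains the weak$^*$ limit $f$ of any convergent net $(f_\lambda)$ in its unit ball. Use Lemma~\ref{lem:functional} to choose $\varphi_\lambda\in Q(A)$ with $|f_\lambda|\le p_{\varphi_\lambda}$. Passing to a subnet, assume that $\varphi_\lambda\to\varphi$ in $Q(A)$. Put
\[
 Z=\{g\in W:|g|\le p_\varphi\}.
\]
This is the image, under $\xi\mapsto(\xi|\cdot)$, of
\[
 \{\xi\in E_\varphi:\|\xi\|\le1,\ (\xi|\cdot)\in W\}.
\]
The latter set is convex, and it is norm closed by the hypothesis on $W$. It is therefore weakly compact in the Hilbert space $E_\varphi$. Hence $Z$ is weak$^*$ compact.

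Let $V$ be a closed weak$^*$ neighbourhood of $f$. Since $Q(A)$ is metrizable, there are indices $\lambda_n$ with $f_{\lambda_n}\in V$ and $\varphi_{\lambda_n}\to\varphi$. A weak$^*$ cluster point $g$ of $(f_{\lambda_n})$ belongs to $W\cap V$ and satisfies
\[
 |g(x)|\le\limsup_n p_{\varphi_{\lambda_n}}(x)=p_\varphi(x)\qquad(x\in E).
\]
Thus every such $V$ meets $Z$. Since $Z$ is closed, $f\in Z\subseteq W$.
\end{proof}

We can now characterize frame existence in terms of the Banach space alone.
\begin{theorem}\label{thm:main}
For a Hilbert module $E$ over a separable $C^\ast$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ has a frame.
\item[(ii)] $E$ has a standard Parseval frame.
\item[(iii)] $E\oplus\ell^2(I,A)\cong\ell^2(I,A)$ for some set $I$.
\item[(iv)] The Banach space $E$ is WCG.
\item[(v)] The Banach space $E$ is isomorphic to a closed subspace of a WCG space.
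\item[(vi)] The Banach space $E$ has a Markushevich basis.
\end{enumerate}
In particular, if $E$ has a frame, then so does every submodule of $E$.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:ultraweak} and Proposition~\ref{prop:criterion}. They imply (iii), by Kasparov's theorem over $A$ applied to each summand in Proposition~\ref{prop:criterion}(c).

Assume (iii). Since $A$ is separable, there is a linear contraction $T:\ell^2\to A$ with dense range. The map $(\xi_i)\mapsto(T\xi_i)$ is a contraction with dense range from the Hilbert space $\ell^2(I,\ell^2)$ to $\ell^2(I,A)$. Compose it with the projection onto $E$. The image of the unit ball is weakly compact and has dense span, which proves (iv). Clearly (iv) implies (v), and (v) implies (vi) by Proposition~\ref{prop:AL}.

Let $(x_\gamma,g_\gamma)$ be a Markushevich basis, and write $g_\gamma=\operatorname{Re}f_\gamma$ with $f_\gamma\in E^*$. Consider
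\[
 W=\{f\in E^*:\operatorname{Re}f(x_\gamma)=0\text{ for all but countably many }\gamma\}.
\]
This real-linear subspace contains the weak$^*$ cluster points of its sequences, so it is weak$^*$ closed by Lemma~\ref{lem:dual}. It contains every $f_\gamma$, and the $g_\gamma$ separate points, so it is weak$^*$ dense. Thus $W=E^*$, and $\{x_\gamma\}$ countably supports the dual. Since $A$ is separable, Lemma~\ref{lem:support} gives (i). The final assertion holds because (v) passes to closed subspaces.
\end{proof}

\begin{example}
Over a separable algebra, the frameless modules of \cite{Li,AH} have no Markushevich basis. They play the role that the Johnson--Lindenstrauss space \cite{JL} plays among Banach spaces.

Separability cannot be omitted from Theorem~\ref{thm:main}. Let $A=\ell^\infty$, and let $E$ be the maximal ideal given by a free ultrafilter. As a closed hyperplane, $E$ is isomorphic to $A$ as a Banach space, and $A$ has the frame $\{1\}$. But $E$ is frameless. Otherwise, by Theorem~\ref{thm:ultraweak}, it would be a direct sum of countably generated ideals, necessarily countably many, and the ultrafilter would be a $G_\delta$ point of $\beta\N$.

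The last assertion of Theorem~\ref{thm:general} also needs a hypothesis on $A$. Over the unitization of $c_0(\omega_1)$, the proof of Theorem~\ref{thm:ultraweak} with $a=1$ produces a module without a standard frame that is isomorphic to $\ell^2(\omega_1,A)$ as a Banach space. It is WCG by the argument for (iii)$\Rightarrow$(iv), since $A$ contains a dense continuous linear image of a Hilbert space.
\end{example}

\section{The classification of modules with frames}

In this section $A$ is separable. We use three known results.
\begin{enumerate}
\item[(K1)] If $G$ is countably generated and $L=\overline{\operatorname{span}}\ip GG$, then $\ell^2(\N,G)\cong\ell^2(\N,L)$ \cite[Proposition~7.4]{Lance}.
\item[(K2)] If $G,G'$ are countably generated, $J$ is an ideal, and $G/GJ\cong G'/G'J$, then $G\oplus\ell^2(\N,J)\cong G'\oplus\ell^2(\N,J)$ \cite[Theorem~2]{CRS}.
\item[(K3)] A $\sigma$-unital $C^\ast$-algebra is stable if each positive element is a norm limit of elements $z^*z$ with $z^2=0$ \cite[Theorem~2.1]{HR}.
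\end{enumerate}
If an ideal $L$ is the closed sum of countably many ideals $L_k$, then (K1), applied to $G=\bigoplus_kL_k$, gives
\begin{equation}\label{eq:ideals}
 \ell^2(\lambda,L)\cong\bigoplus_k\ell^2(\lambda,L_k)\qquad\text{for every infinite cardinal }\lambda .
\end{equation}

The next lemma removes all twisting outside a countably generated summand.
\begin{lemma}\label{lem:blocks}
If $E$ has a frame, then $E\cong G\oplus\bigoplus_C\ell^2(\N,L_C)$ for a countably generated module $G$ and a family of ideals $(L_C)$.
\end{lemma}
\begin{proof}
Write $E=\bigoplus_{i\in I}E_i$ with each $E_i$ countably generated. Fix a countable base $\mathcal O$ for the disjoint union of the spaces $M_k(A)$, $k\ge1$. For $O\in\mathcal O$, let $I_O$ be the set of $i$ for which some finite tuple in $E_i$ has its Gram matrix in $O$. Call a nonempty countable set $C\subseteq I$ a \emph{block} if each $C\cap I_O$ is empty or infinite.

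Every uncountable $R\subseteq I$ contains a block. Indeed, remove from $R$ those sets $R\cap I_O$ that are countable. The remainder $R'$ is uncountable, and each $R'\cap I_O$ is empty or uncountable. Choose a countably infinite subset of each nonempty $R'\cap I_O$ and take the union. Consequently a maximal disjoint family of blocks covers all but countably many indices. Let $G$ be the sum over the uncovered indices.

Fix a block $C$ and put $F=\bigoplus_{i\in C}E_i$. We show that the separable algebra $\K(F)$ is stable. A positive element of $\K(F)$ can be approximated by $XX^*=\sum_{l=1}^k\theta_{x_l,x_l}$. Here $X:\widetilde A^k\to F$ sends the basis vectors to elements $x_l$ supported on a finite set $C_0\subseteq C$. The matrix $X^*X$ is the sum over $i\in C_0$ of the Gram matrices of the $i$th components of the $x_l$. Since $C$ is a block, these Gram matrices can be approximated by Gram matrices of tuples in distinct summands $E_j$ with $j\in C\setminus C_0$. Given $\varepsilon>0$, adding such tuples produces $Y:\widetilde A^k\to F$ with
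\[
 X^*Y=0,\qquad\|Y^*Y-X^*X\|<\varepsilon .
\]
Put $z=Y(X^*X+\varepsilon)^{-1/2}X^*\in\K(F)$. Then $z^2=0$. With the contraction $U=X(X^*X+\varepsilon)^{-1/2}$, we have
\[
 z^*z-XX^*=U(Y^*Y-X^*X-\varepsilon)U^*,
\]
which has norm at most $2\varepsilon$. By (K3), $\K(F)$ is stable.

There are therefore adjointable isometries $s_n$ on $F$ with $\sum_ns_ns_n^*=1$ strictly. Hence $F\cong\ell^2(\N,F)$, and (K1) gives $F\cong\ell^2(\N,L_C)$ for an ideal $L_C$.
\end{proof}

For an irreducible representation $\pi$ of $A$ on $H_\pi$, let $d_E(\pi)$ be the Hilbert dimension of $E\otimes_\pi H_\pi$.

\begin{theorem}\label{thm:classification}
Let $A$ be separable, and let $E,F$ be Hilbert $A$-modules with frames.
\begin{enumerate}
\item For each infinite cardinal $\mu$, there is a unique ideal $J_\mu(E)$ such that $\pi(J_\mu(E))\ne0$ exactly when $d_E(\pi)>\mu$. For some countably generated module $G$,
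\begin{equation}\label{eq:normal}
 E\cong G\oplus\bigoplus_{\mu\ge\aleph_0}\ell^2\bigl(\mu^+,J_\mu(E)\bigr).
\end{equation}
\item Put $J=J_{\aleph_0}(E)$. The module $E/EJ$ is countably generated, and $E\cong F$ if and only if $d_E=d_F$ and $E/EJ\cong F/FJ$.
\item Every decreasing, eventually zero family of ideals $(J_\mu)$, together with any countably generated Hilbert $A/J_{\aleph_0}$-module, arises in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
The primitive ideal space of $A$ is second countable. Hence there is a sequence of ideals $(B_n)$ such that every ideal is the closed sum of the $B_n$ it contains. By Lemma~\ref{lem:blocks} and \eqref{eq:ideals},
\[
 E\cong G\oplus\bigoplus_n\ell^2(\kappa_n,B_n)
\]
for some cardinals $\kappa_n$. Enlarging $G$, we may assume that each $\kappa_n$ is zero or uncountable. The spaces $H_\pi$ and $G\otimes_\pi H_\pi$ are separable. So for infinite $\mu$, we have $d_E(\pi)>\mu$ exactly when $\kappa_n>\mu$ and $\pi(B_n)\ne0$ for some $n$. The closed sum $J_\mu(E)$ of the $B_n$ with $\kappa_n>\mu$ thus has the required property. It is unique, because an ideal is determined by the irreducible representations that annihilate it. By \eqref{eq:ideals},
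\[
 \bigoplus_{\mu\ge\aleph_0}\ell^2\bigl(\mu^+,J_\mu(E)\bigr)
 \cong\bigoplus_n\ \bigoplus_{\aleph_0\le\mu<\kappa_n}\ell^2(\mu^+,B_n)
 \cong\bigoplus_n\ell^2(\kappa_n,B_n),
\]
since $\sum_{\aleph_0\le\mu<\kappa}\mu^+=\kappa$ for uncountable $\kappa$. This proves (1).

All the ideals in \eqref{eq:normal} lie in $J$, so $E/EJ\cong G/GJ$. The conditions in (2) are clearly necessary. If they hold, then $F$ has a decomposition \eqref{eq:normal} with the same ideals and with a first summand $G'$ satisfying $G'/G'J\cong G/GJ$. The summand $\ell^2(\aleph_1,J)$ absorbs $\ell^2(\N,J)$, so (K2) gives $E\cong F$.

For (3), embed the given module in $\ell^2(\N,A/J_{\aleph_0})$ and let $G$ be its preimage in $\ell^2(\N,A)$. Define $E$ by \eqref{eq:normal}, using the given ideals. If $\pi(J_\mu)\ne0$, then $d_E(\pi)\ge\mu^+$. Otherwise $d_E(\pi)\le\aleph_0+\sum_{\aleph_0\le\nu<\mu}\nu^+\le\mu$. Thus $J_\mu(E)=J_\mu$, and $E/EJ_{\aleph_0}$ is the given module.
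\end{proof}

Together with Theorem~\ref{thm:main}, this gives nonseparable forms of the triviality theorem of Dixmier and Douady \cite{DD} and the stable isomorphism theorem of Brown, Green, and Rieffel \cite{BGR}. Unlike the separable triviality theorem, part (b) needs no bound on the dimension of the base.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] A nonseparable Hilbert module over a simple separable $C^\ast$-algebra $A$ is unitarily equivalent to some $\ell^2(\kappa,A)$ if and only if it is WCG.
\item[(b)] A continuous field of Hilbert spaces of constant uncountable dimension over a second countable locally compact Hausdorff space is trivial if and only if its space of continuous sections vanishing at infinity is WCG.
\item[(c)] Let $B$ be strongly Morita equivalent to a separable $C^\ast$-algebra $A$. Then $B\otimes\K(H)\cong A\otimes\K(H)$ for some nonzero Hilbert space $H$ if and only if $B$ is WCG.
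\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $E$ has a frame and $d_E$ has a constant uncountable value $\kappa$. Then $J_{\aleph_0}(E)=A$, so $E\cong\ell^2(\kappa,A)$ by Theorem~\ref{thm:classification}(2). With Theorem~\ref{thm:main}, this proves (b). If $A$ is simple and $E$ is nonseparable with a frame, then each $J_\mu(E)$ is $0$ or $A$, and $J_{\aleph_0}(E)\ne0$ by \eqref{eq:normal}. So $d_E$ is constant and uncountable, and (a) follows.

For (c), let $(e_{ij})$ be matrix units for $\K(H)$. For $a\in A$, the set $\{a\otimes e_{ij}\}\cup\{0\}$ is weakly compact, since the entries of a trace class operator are square summable. Thus $A\otimes\K(H)$ is WCG. As $B$ is a continuous linear image of $B\otimes\K(H)$, the condition is necessary.

Conversely, let $B$ be WCG, and write $B=\K(E)$ with $E$ a full Hilbert $A$-module. Choose a sequence $(y_n)$ in $E$ such that $\bigcup_n\ip E{y_n}$ has dense span in $A$. The range of the map $B\to E$, $T\mapsto Ty_n$, contains every $x\ip z{y_n}$. These ranges span a dense subspace, so $E$ is WCG and has a frame. For a large uncountable $\kappa$, fullness shows that $\ell^2(\kappa,E)$ has constant dimension function $\kappa$. Hence $\ell^2(\kappa,E)\cong\ell^2(\kappa,A)$, and passing to compact operators finishes the proof.
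\end{proof}

\section{Frameless submodules with \texorpdfstring{$\aleph_1$}{aleph-one} generators}

Again let $A$ be separable, so that a module with a frame has a standard frame. Call a frameless module $E$ \emph{critical} if every submodule $F$ with $\gen(F)<\gen(E)$ has a frame. Every frameless module contains a critical one.

The Fodor-type Reflection Principle (FRP) of \cite{FJSSU} is the following statement. Let $\kappa\ge\aleph_2$ be regular, let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$, and let $g(\alpha)\subseteq\kappa$ be countable for $\alpha\in S$. Then there is $I\subseteq\kappa$, of size $\aleph_1$ and cofinality $\omega_1$, such that:
\begin{itemize}
\item $g(\alpha)\subseteq I$ for all $\alpha\in S\cap I$;
\item every function $f$ on $S\cap I$ with $f(\alpha)\in g(\alpha)\cap\alpha$ is constant on a stationary subset of $\sup I$.
\end{itemize}
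Martin's Maximum implies FRP; see \cite{FJSSU}. A stationary set $S\subseteq\kappa$ is \emph{nonreflecting} if $S\cap\gamma$ is nonstationary in $\gamma$ whenever $\gamma<\kappa$ has uncountable cofinality. In the constructible universe, every uncountable successor cardinal has such a set consisting of ordinals of cofinality $\omega$; see \cite[Chapter~VI]{EM}.

We first show that a failure of complementation has a countable witness.
\begin{lemma}\label{lem:witness}
Let $F$ be a submodule of $E$ and let $x\in E\setminus(F+F^\perp)$. There is a countable $X\subseteq F$ such that $x\notin G+G^\perp$ for every submodule $G$ with $X\subseteq G\subseteq F$.
\end{lemma}
\begin{proof}
Fix a faithful state $\varphi$, and let $\xi$ be the projection of $x$ onto the closure of $F$ in $E_\varphi$. Then $\xi\notin F$. Otherwise, for $z\in F$ and $a=\ip z{x-\xi}$, we would have $\varphi(a^*a)=(za|x-\xi)=0$, and so $x-\xi\in F^\perp$. Choose a countable $X\subseteq F$ whose closure in $E_\varphi$ contains $\xi$. If $X\subseteq G\subseteq F$, then $\xi$ is also the projection of $x$ onto the closure of $G$. Thus $x\in G+G^\perp$ would force $\xi\in G\subseteq F$.
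\end{proof}

\begin{theorem}\label{thm:reflection}
Let $A$ be a separable $C^\ast$-algebra.
\begin{enumerate}
\item If $E$ is critical, then $\gen(E)$ is regular and uncountable.
\item Under FRP, a Hilbert $A$-module has a frame if and only if all its submodules with at most $\aleph_1$ generators do.
\item Suppose that $A$ is not of compact-operator type, and that a regular uncountable cardinal $\kappa$ has a nonreflecting stationary set of ordinals of cofinality $\omega$. Then there is a critical module with $\gen(E)=\kappa$.
\end{enumerate}
For $A$ as in \textup{(3)}, the criterion in \textup{(2)} therefore holds under Martin's Maximum and fails in the constructible universe.
\end{theorem}
\begin{proof}
For (1) and (2), let $E$ be critical, with generators $(x_\beta)_{\beta<\kappa}$, where $\kappa=\gen(E)$. By Proposition~\ref{prop:criterion}, $\kappa$ is uncountable.

To prove (1), suppose that $\kappa$ is singular; we follow the method of \cite{Hodges,Shelah}. For infinite $\mu<\kappa$, every submodule with at most $\mu$ generators lies in a complemented submodule with at most $\mu$ generators. Otherwise, adding one element at a time, we could build a continuous chain $(F_\xi)_{\xi<\mu^+}$ with $\gen(F_\xi)\le\mu$ and no $F_\xi$ complemented in $F_{\xi+1}$. Its union has a frame because $\mu^+<\kappa$, contradicting Lemma~\ref{lem:filtration}(a).

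Let $\lambda=\operatorname{cf}\kappa$, and choose a continuous increasing sequence of cardinals $(\kappa_i)_{i<\lambda}$ below $\kappa$, with supremum $\kappa$ and $\kappa_0\ge\lambda$. By recursion on $n$, simultaneously for all $i$, choose complemented submodules $G_i^n$, generators $(y_{i,n,\beta})_{\beta<\kappa_i}$ for them, and decompositions $\mathcal D_i^n$ of $G_i^n$ into countably generated summands. We require $G_i^0$ to contain $x_\beta$ for $\beta<\kappa_i$, and $G_i^{n+1}$ to contain:
\begin{itemize}
\item every $y_{j,n,\beta}$ with $j<\lambda$ and $\beta<\min\{\kappa_i,\kappa_j\}$;
\item if $n\ge1$, every member of $\mathcal D_{i+1}^n$ that is not orthogonal to $G_i^{n-1}$.
\end{itemize}
These requirements involve at most $\kappa_i$ generators, since elements of a direct sum have countable support. We obtain $\mathcal D_i^{n+1}$ by adding to $\mathcal D_i^n$ a decomposition of $G_i^{n+1}\ominus G_i^n$.

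Let $G_i$ be the closure of $\bigcup_nG_i^n$; it is the direct sum of $\mathcal D_i=\bigcup_n\mathcal D_i^n$. The first requirement makes $(G_i)$ an increasing continuous chain, and its union is dense. The members named in the second requirement have a sum lying between $G_i^{n-1}$ and $G_i^{n+1}$. Hence $G_i$ is the sum of a subfamily of $\mathcal D_{i+1}$, and is complemented in $G_{i+1}$. By Lemma~\ref{lem:filtration}(b), $E$ has a frame, a contradiction.

For (2), one implication is part of Theorem~\ref{thm:main}. For the other, by (1) it suffices to exclude regular $\kappa\ge\aleph_2$. For $I\subseteq\kappa$, let $E(I)$ be generated by $\{x_\beta:\beta\in I\}$. By Lemma~\ref{lem:filtration}(b), the set $S'$ of limit ordinals $\alpha<\kappa$ for which $E(\alpha)$ is not complemented is stationary. For $\alpha\in S'$, the closed submodule $E(\alpha)+E(\alpha)^\perp$ omits some generator $x_{h(\alpha)}$. Lemma~\ref{lem:witness} gives a nonempty countable $g_0(\alpha)\subseteq\alpha$ such that
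\begin{equation}\label{eq:witness}
 x_{h(\alpha)}\notin E(I)+E(I)^\perp\qquad\text{whenever }g_0(\alpha)\subseteq I\subseteq\alpha .
\end{equation}
If stationarily many members of $S'$ have uncountable cofinality, apply Fodor's lemma to $\sup g_0(\alpha)$ on those members. Then \eqref{eq:witness} shows that $S'$ contains all large limit ordinals below $\kappa$. In every case, the set $S$ of members of $S'$ of cofinality $\omega$ is stationary.

Apply FRP to $S$ and $g(\alpha)=g_0(\alpha)\cup\{h(\alpha)\}$, obtaining $I$. The module $E(I)$ has a frame. By Lemma~\ref{lem:filtration}(a), $I$ is the union of a continuous chain $(I_\xi)_{\xi<\omega_1}$ of countable sets such that each $E(I_\xi)$ is complemented in $E(I)$. We may also arrange that $\alpha_\xi=\sup I_\xi$ is strictly increasing. The $\alpha_\xi$ with $\xi$ a limit then form a club in $\sup I$, and $I_\xi\subseteq\alpha_\xi$ for such $\xi$. If such an $\alpha_\xi$ lies in $S\cap I$, then $h(\alpha_\xi)\in I$, so \eqref{eq:witness} lets us choose $f(\alpha_\xi)\in g_0(\alpha_\xi)\setminus I_\xi$. At the other points $\alpha$ of $S\cap I$, choose any $f(\alpha)\in g_0(\alpha)$. By FRP, $f$ takes some value $\beta\in I$ on a stationary subset of $\sup I$. This is impossible, because $\beta\in I_\xi$ for all large $\xi$.

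For (3), some positive element of $A$ has a nonzero accumulation point in its spectrum; see \cite[Proposition~2.3]{AH}. Functional calculus gives pairwise orthogonal positive elements $f_n\in A$ of norm one and $e\in A$ with $f_ne=f_n$ for all $n$. Represent $A$ faithfully and nondegenerately on $H$. Let $S\subseteq\kappa$ be the given set, and for $\alpha\in S$ choose a strictly increasing sequence $\eta_\alpha$ with supremum $\alpha$. Let $v_\beta$ ($\beta<\kappa$) and $v'_\alpha$ ($\alpha\in S$) be the coordinate isometries from $H$ to $H'=\ell^2(\kappa,H)\oplus\ell^2(S,H)$. With strongly convergent sums, put
\[
 t_\alpha=\sum_nv_{\eta_\alpha(n)}f_n+v'_\alpha\Bigl(1-\sum_nf_n^2\Bigr)^{1/2}.
\]
Then $t_\alpha^*t_\alpha=1$ and $v_\beta^*t_\alpha\in A$. Distinct sequences $\eta_\alpha,\eta_{\alpha'}$ have only finitely many values in common, so $t_\alpha^*t_{\alpha'}\in A$ for $\alpha\ne\alpha'$. The closed span $E\subseteq B(H,H')$ of all $v_\beta A$ and $t_\alpha A$ is therefore a Hilbert $A$-module with $\ip xy=x^*y$. Restricting to indices $\alpha,\beta<\gamma$ defines a $\kappa$-filtration $(E_\gamma)$.

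Let $\gamma\in S$. For $y\in E_\gamma$, we have $\|v_{\eta_\gamma(n)}^*y\|\to0$, as is seen on the spanning elements. If $t_\gamma e-y$ were orthogonal to $E_\gamma$, then $v_{\eta_\gamma(n)}^*y=v_{\eta_\gamma(n)}^*t_\gamma e=f_n$ for every $n$, which is impossible. So $E_\gamma$ is not complemented, and $E$ is frameless by Lemma~\ref{lem:filtration}(a).

Next we recall why, for $\beta<\gamma<\kappa$, the sequences $\eta_\alpha$ with $\alpha\in S\cap(\beta,\gamma]$ have pairwise disjoint tails above $\beta$. Use induction on $\gamma$, the successor step being trivial. For limit $\gamma$, nonreflection gives a continuous increasing sequence $(\gamma_\xi)$ starting at $\beta$ and cofinal in $\gamma$, whose limit terms avoid $S$. Apply the induction hypothesis to each interval $(\gamma_\xi,\gamma_{\xi+1}]$. If $\gamma\in S$, shorten each of the resulting tails so that it misses $\eta_\gamma$.

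Fix $\gamma<\kappa$ and disjoint tails $(\eta_\alpha(n))_{n\ge n_\alpha}$ for $\alpha\in S\cap\gamma$. Put $t'_\alpha=t_\alpha-\sum_{n<n_\alpha}v_{\eta_\alpha(n)}f_n$, and let $b\in A$ be strictly positive. The elements $v_\beta b$ and $t'_\alpha b$, with indices below $\gamma$, generate $E_\gamma$. Each of these two families is orthogonal, and $v_\beta b$ is orthogonal to $t'_\alpha b$ unless $\beta$ lies in the tail of $\eta_\alpha$. By Proposition~\ref{prop:criterion}(b), $E_\gamma$ has a frame. A submodule of $E$ with fewer than $\kappa$ generators lies in some $E_\gamma$, and so has a frame by Theorem~\ref{thm:main}. Hence $\gen(E)=\kappa$ and $E$ is critical.
\end{proof}

\end{document}
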